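\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\def\R{\mathbf{R}}
\def\vol{\mathrm{vol}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\bC{\mathbf{C}}
\def\bT{\mathbf{T}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ques}{Question}
\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof:\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\title{Piecewise analyticity of isoperimetric profiles\\
in the presence of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small
ABSTRACT: The isoperimetric profile of a closed real analytic Riemannian manifold is piecewise analytic, and the minimizers form finitely many analytic families, provided their singular points are modelled on quadratic cones. These are the only singularities known in dimension 8. In that dimension the conclusion holds for every analytic metric, unless $\R^8$ contains a degenerate minimizing hypercone.
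\par\medskip
R\'ESUM\'E : Le profil isop\'erim\'etrique d'une vari\'et\'e analytique ferm\'ee reste analytique par morceaux lorsque les bulles ont des singularit\'es quadratiques.}
\end{quote}

\section{Introduction}

\subsection{The problem}

Throughout, $M$ is a closed connected real analytic Riemannian $n$-manifold. For $0<v<\vol(M)$, the \emph{profile} $I_M(v)$ is the least boundary volume of a region of volume $v$. Minimizing regions are called \emph{bubbles}.

Grimaldi, Nardulli and Pansu \cite{GNP} proved that $I_M$ is semianalytic near any volume at which all bubbles are smooth, hence everywhere if $n<8$. Surfaces had been treated in \cite{P}. They left the following open (\cite{GNP}, Questions 1 and 3).

\begin{ques}
When bubbles are singular, is the profile still piecewise analytic, and do bubbles still form finitely many analytic families?
\end{ques}

The first case is $n=8$, where singular points are isolated. The only tangent cones known there are the \emph{quadratic cones}
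$$\{(x,y)\in\R^{p+1}\times\R^{q+1}\,:\,q|x|^2=p|y|^2\}$$
with $(p,q)=(3,3)$ or $(2,4)$. Smooth metrics with singular bubbles are constructed in \cite{Niu}. Singularities disappear for a generic smooth metric and volume \cite{MNP}, but this says nothing about the profile of a given metric.

A nearby bubble may replace a singular point by a tiny copy of one of the smooth hypersurfaces of \cite{HS}, attached by an almost conical neck of large conformal length $T$. Both ingredients of \cite{GNP} are then lost. Bubbles are not compact in any smooth topology. Their volumes involve terms $T^ke^{-\lambda T}$ with $\lambda$ irrational, which lie outside subanalytic geometry.

\subsection{The results}

Call a family of regions \emph{analytic} if it is indexed by a connected open subset of some $\R^d$, $d\ge0$, if the boundaries are parametrized by a fixed space through maps depending analytically on the index, and if volume and boundary volume are analytic.

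\begin{thm}\label{local}
Let $n$ be arbitrary and $0<v_0<\vol(M)$. Suppose that every singular point of every bubble of volume $v_0$ has a quadratic tangent cone. Then, for some $\epsilon>0$, the profile is real analytic on $(v_0-\epsilon,v_0)$ and on $(v_0,v_0+\epsilon)$, and the bubbles with volume in $(v_0-\epsilon,v_0+\epsilon)$ form a finite union of analytic families.
\end{thm}

The metric need not be generic. The bubbles may be non-unique, may carry Jacobi fields, and may have any number of singular points.

A minimizing hypercone with smooth link is \emph{nondegenerate} if all Jacobi fields of its link come from rotations. Quadratic cones are nondegenerate \cite{SS}.

\begin{thm}\label{eight}
Suppose that all singular minimizing hypercones in $\R^8$ are nondegenerate. Then the profile of every closed real analytic Riemannian $8$-manifold is real analytic outside a finite set, and its bubbles form a finite union of analytic families.
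\end{thm}

The hypothesis of Theorem \ref{eight} is not known. It would follow from completeness of the list above. Thus Question 1 is answered for all singularities known in dimension 8, but not in full generality.

\begin{ques}
Do these results extend to degenerate cones, or to non-isolated singularities?
\end{ques}

As in \cite{Tamm} and \cite{GNP}, we place the bubbles in finite dimensional families. The following class replaces analytic functions. For $C\ge1$, put
$$Z_C(T)=(T+2)^Ce^{-T},\qquad \Omega_C=\{T\,:\,\re T>0,\ |Z_C(T)|<1\}.$$
Let $S\subset[0,\infty)$ be a locally finite additive semigroup containing $0$, and $\Delta$ a complex ball. A \emph{Dulac function} is a bounded holomorphic function $F(T_1,\dots,T_N,x)$ on $\prod\Omega_{C_i}\times\Delta$, real at real points, such that for all $i$ and $\Lambda>0$, uniformly,
\begin{equation}\label{dulac}
F=\sum_{\lambda\in S,\ \lambda<\Lambda}\ \sum_{0\le k\le C_i\lambda}F_{\lambda,k}\,T_i^ke^{-\lambda T_i}+O(|Z_{C_i}(T_i)|^\Lambda).
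\end{equation}
Here the $F_{\lambda,k}$ are Dulac functions of the other variables, on the same domains. The series need not converge.

\begin{thm}\label{param}
Let $F_1,\dots,F_m$ be Dulac functions. Let $X_0$ be a product of closed real half-lines in the $\Omega_{C_i}$ and of a compact real box in $\Delta$. Let $X\subset X_0$ be defined by conditions $F_j=0$ or $F_j>0$ on some of the $F_j$. Then $X$ is a finite union of sets $\varphi(D)$, where $D\subset\R^d$ is open and connected, $\varphi$ is real analytic, and each $F_j\circ\varphi$ is either constant or without critical points.
\end{thm}

This tool rests on Ilyashenko's Phragm\'en--Lindel\"of argument \cite{Il}. Closely related finiteness results are \cite{KRS}, without logarithmic terms, \cite{GKS}, in one variable, and \cite{Mo}. We give a complete proof. It borrows the order reduction of \cite{BM} and the use of valuations from \cite{DMM}. On the geometric side, the decomposition into pieces and necks follows the ideas of \cite{Ed} and \cite{ES}, and rotations are handled in the spirit of \cite{AA}.

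Limits will be taken along ultrafilters, to which ``almost all'' refers. Recall that if every ultrafilter on a set contains a member of a given collection of subsets, then finitely many members cover the set.

\section{Proof of Theorems \ref{local} and \ref{eight}}

\subsection{Dulac functions}

In this section, $x$ and the values of $F$ may lie in complexified Hilbert spaces.

\begin{lem}\label{closure}
Fix the $C_i$ and $S$.
\begin{enumerate}
\item A finite sum $\sum c(x)\prod T_i^{k_i}e^{-\lambda_iT_i}$, with $\lambda_i\in S$ and $c$ holomorphic, is Dulac if it is bounded and real at real points.
\item The coefficients and the constants in (\ref{dulac}) are bounded in terms of $\sup|F|$. A uniformly bounded pointwise limit of Dulac functions is Dulac.
\item If $F$ and $y$ are Dulac, and $y$ takes its values in a ball concentric with $\Delta$ and smaller, then $F(T,y(T,x'))$ is Dulac.
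\item All derivatives of $F$ are Dulac on $\prod\Omega_{2C_i}$ times any smaller ball.
\end{enumerate}
\end{lem}

\begin{pf}
For 1 and 2, apply linear forms and treat one variable $T$ at a time. On the boundary of $\Omega_C$, as $y=\im T\to+\infty$, we have $T^ke^{-\lambda T}\sim i^ky^{k-C\lambda}e^{-i\lambda y}$. A nonzero trigonometric sum does not tend to $0$. So a bounded sum contains only terms with $k\le C\lambda$. These are $O(|Z_C|^\lambda)$, and (\ref{dulac}) holds.

Let $F$ satisfy (\ref{dulac}) and $|F|\le1$, and let $F_\Lambda$ be the finite sum. The maximum principle for bounded functions gives
$$|F-F_\Lambda|\le(1+\sup|F_\Lambda|)\,|Z_C|^\Lambda.$$
The $F_\Lambda$ lie in a finite dimensional space, no nonzero element of which is $O(|Z_C|^\Lambda)$ on the real axis. Hence $\sup|F_\Lambda|$ is bounded independently of $F$; otherwise, normalize and pass to a limit. Therefore expansions pass to bounded limits, and their coefficients converge. Induction on $N$ gives 1 and 2.

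For 3, expand $F$ in its Taylor series in $x$. Each term, evaluated at $y$, is Dulac by multiplication of expansions, and 2 applies. Cauchy's formula gives 4.
\end{pf}

\subsection{Compactness}

Let $\mathcal C$ be a family of nondegenerate singular minimizing cones, finite up to rotations, with the following property: every minimizing boundary in $\R^n$ with a tangent cone at infinity in $\mathcal C$ has all its singular tangent cones in $\mathcal C$. We shall prove the conclusion of Theorem \ref{local} assuming that each singular point of each bubble of volume $v_0$ has a tangent cone in $\mathcal C$.

Minimizing quadratic cones form such a family. Indeed, by \cite{SS} (see also \cite{ES}), a minimizing hypersurface asymptotic to one of them is either a congruent cone or smooth.

Under the hypothesis of Theorem \ref{eight}, so do all singular minimizing cones in $\R^8$. Their links are smooth and form a compact set, and a nondegenerate link is isolated up to rotations.

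We use the standard theory of \cite{Maggi}, \cite{Morgan}. Bubbles with volume near $v_0$ are uniformly almost minimizing and have bounded constant mean curvature $h$. Their blow-ups are minimizing boundaries, and convergence is smooth near regular points of the limit.

Fix an ultrafilter on the set of bubbles $\beta$ along which $\vol(\beta)\to v_0$. The limit $B$ is a bubble of volume $v_0$. Fix an integer $s>n$. Say that a boundary is \emph{$\eta$-close to $\bC$ at $(\xi,r)$} if, in the annulus with center $\xi$ and radii $r/2$, $2r$, it is a graph over a rotated copy of $\bC$ with vertex $\xi$, with scale invariant $C^{s+3}$ norm at most $\eta$.

The tangent cones at a point form a connected set. So if one of them is $\bC\in\mathcal C$, all are rotations of $\bC$, and the singular point is isolated.

\begin{lem}\label{tree}
Let $B'$ be $B$ or a blow-up limit of $\beta$. Let $q$ be a singular point of $B'$ with cone $\bC\in\mathcal C$. In the corresponding chart, there are centers $\xi\to q$ and radii $\rho\ge0$, $\rho\to0$, such that:
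\begin{enumerate}
\item for each $\eta>0$ there are $r_0,R_0$ such that almost all $\beta$ are $\eta$-close to $\bC$ at $(\xi,r)$ whenever $R_0\rho<r\le r_0$;
\item either $\rho=0$ for almost all $\beta$, or the blow-up at $(\xi,\rho)$ is asymptotic to a rotation of $\bC$ and is not a cone.
\end{enumerate}
\end{lem}

\begin{pf}
Choose $\eta_0$ so that minimal cones $\eta_0$-close to $\bC$ are rotations of it. Choose $r_1$ so that $B'$ is $\eta_0/2$-close to $\bC$ at $(q,r)$ for $r\le r_1$. Among centers $\xi$ in a small closed ball about $q$, select one minimizing the number $\rho$ such that $\beta$ is $\eta_0$-close at $(\xi,r)$ for all $r\in(\rho,r_1]$. Comparison with $\xi=q$ gives $\rho\to0$. Then $\xi\to q$, since the other nearby points of $B'$ are regular.

A blow-up at a scale $\rho\ll r\ll1$ is $\eta_0$-close to $\bC$ at all scales. Its tangent cones at $0$ and at infinity are rotations of $\bC$, so it is itself one, by monotonicity. This gives 1.

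The blow-up at scale $\rho$ is likewise asymptotic to a rotation of $\bC$. If it were a cone with vertex $\xi'$, the center $\xi+\rho\xi'$ would be good at all scales between $\rho/2$ and $r_1$: check separately $r\sim\rho$, $\rho\ll r\ll1$ and $r\sim1$. This contradicts minimality.
\end{pf}

In the second case of 2, the blow-up has finitely many singular points. Their cones belong to $\mathcal C$, and have smaller density than $\bC$ by monotonicity. Apply the lemma to each of them, and so on. The process stops, since $\mathcal C$ has finitely many densities. We obtain a finite tree with root $B$. Its vertices are limit boundaries, joined by necks. A neck with $\rho=0$ is infinite and ends at a singular point of $\beta$.

\subsection{Necks}

Fix analytic coordinates near each singular point of $B$, and let $g$ be the matrix of the metric. Let $\Sigma$ be the link of $\bC$ and $\nu$ its normal in the sphere. A neck with center $\xi$, outer radius $r$, rotation $R$ and length $T\le\infty$ is a graph
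\begin{equation}\label{chart}
(t,\theta)\mapsto\xi+re^{-t}g(\xi)^{-1/2}R\,(\theta\cos u+\nu\sin u),\qquad 0\le t\le T,\quad\theta\in\Sigma.
\end{equation}
It has mean curvature $h$ if and only if $W=(u,u_t)$ solves
$$W_t=\mathbf AW+\mathcal N,\qquad \mathbf AW=(u_t,\ Ju+(n-1)u_t),$$
where $J=-\Delta_\Sigma-|II|^2-(n-2)$. The term $\mathcal N$ is affine in $(\nabla^2u,\nabla u_t)$, and analytic in $u,\nabla u,u_t,re^{-t},\xi,R,h$. It vanishes to second order at $W=0$ when $r=0$. With $E^s=H^{s+1}(\Sigma)\times H^s(\Sigma)$, for $W$ small in $E^s$,
\begin{equation}\label{nonlin}
|\mathcal N|_{E^s}\lesssim|W|_{E^s}|W|_{E^{s+1}}+|re^{-t}|(1+|W|_{E^{s+1}}),
\end{equation}
together with the corresponding Lipschitz estimate.

The eigenvalues of $\mathbf A$ are $\frac{n-1}2\pm(\frac{(n-1)^2}4+\mu)^{1/2}$, where $\mu$ is an eigenvalue of $J$. They are real because $\bC$ is stable. Apart from a possible finite dimensional Jordan part with eigenvalue $\frac{n-1}2$, the eigenvectors form a Riesz basis. Thus $W$ has decaying, growing and neutral components. The neutral space is $\ker J\times0$.

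Choose $\delta>0$ with $2\delta$ smaller than $1$ and than the moduli of the nonzero eigenvalues. Put $\chi(t)=e^{-\delta t}+e^{-\delta(T-t)}$ and
$$\|W\|=\|W/\chi\|_{L^\infty E^{s+1/2}}+\|W/\chi\|_{L^2E^{s+1}}.$$
We impose the following boundary conditions: the decaying component at $t=0$ is $b^+$, the growing component at $t=T$ is $b^-$, and the neutral component vanishes at $T/2$. If $T=\infty$ there is no $b^-$, and we integrate from infinity. The solution of $W_t=\mathbf AW+f$ then satisfies, uniformly in $T\ge2$,
\begin{equation}\label{lin}
\|W\|\lesssim|b^+|_{E^{s+1/2}}+|b^-|_{E^{s+1/2}}+\|f/\chi\|_{L^2E^s}.
\end{equation}
This is Young's inequality, applied mode by mode. For the neutral modes, use $\chi(t')\le2e^{-\delta|t-t'|}\chi(t)$ when $t'$ lies between $t$ and $T/2$.

\begin{lem}\label{neck}
For $b^\pm$ and $r$ small, the boundary problem has a unique solution in a fixed small ball of $\|\cdot\|$. The following are Dulac functions of $T$, with parameters $b^\pm,r,\xi,R,h$: the values $W(1)$ and $W(T-1)$ in $E^{s+1/2}$, the area of the part $1\le t\le T-1$, and the integral over this part of a given analytic $(n-1)$-form. If $T=\infty$, the corresponding quantities are analytic in the parameters.
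\end{lem}

\begin{pf}
By (\ref{nonlin}), $\|\mathcal N/\chi^2\|_{L^2E^s}\lesssim\|W\|^2+|r|$. So (\ref{lin}) yields a contraction, which depends analytically on the parameters. This settles existence, uniqueness and the case $T=\infty$.

Now replace the coefficients of $\mathcal N$ by their Taylor polynomials of degree $m$, and project the equation and the data on the first $m$ eigenspaces of $J$. Let $W_m$ be the $m$-th iterate of the resulting contraction, starting from $0$. Let $S_0$ be the semigroup generated by $1$ and the moduli of the eigenvalues of $\mathbf A$. It is locally finite. Then $W_m$ is a finite sum of terms
$$t^kT^le^{-\alpha t-\alpha'(T-t)-\alpha''T},\qquad\alpha,\alpha'\in S_0,\quad\alpha''\in\tfrac12S_0,$$
with coefficients holomorphic in the parameters. Indeed, this form is preserved by products and by the integrations from $0$, $T$ and $T/2$. In particular, $W_m$ is entire in $(t,T)$.

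Let $T\in\Omega_C$, with $C\ge10/\delta$, and put $a=\re T$. We estimate $W_m$ along the path $t=\gamma(\sigma)$, $0\le\sigma\le a$, defined as follows: $\gamma(\sigma)=\sigma$ on the first third, $\gamma(\sigma)=T-a+\sigma$ on the last third, and $\gamma$ is affine in between. Thus $\re\gamma(\sigma)=\sigma$ and $\gamma(a/2)=T/2$.

As the eigenvalues are real, the kernels $e^{\lambda(t-t')}$ have the same modulus as on the real interval $[0,a]$. So (\ref{lin}) holds along $\gamma$, with $f$ replaced by $\gamma'f$ and $\chi$ the weight of $[0,a]$. (Polynomial factors from a Jordan block are avoided by rewriting its nilpotent part as a triangular source; see below.) On the middle third, $|\gamma'|\chi\lesssim|T|e^{-\delta a/3}\lesssim1$. The spare factor $\chi$ in the estimate of $\mathcal N$ therefore absorbs $\gamma'$.

The Jordan kernel is $(t-t')e^{\frac{n-1}2(t-t')}$, with $t'$ between $t$ and $T$. The extra factor $|t-t'|$ is $|\sigma-\sigma'|$ if both points lie in the same outer third, and is at most $2|T|$ in general. In the remaining cases, either $\sigma'$ lies in the middle half of $[0,a]$, or $|\sigma-\sigma'|\ge a/12$. The factor is then absorbed by the spare $\chi$ or by the decay of the kernel, once $C$ is large enough. The same holds for the contribution of $b^-$ when $\sigma$ is not in the last third.

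Thus the contraction estimates hold uniformly in $m$ and $T\in\Omega_C$, and $W_m$ converges along $\gamma$. The two integrals have the form $\int e^{-(n-1)t}\Phi(W,re^{-t})\,dt$ with $\Phi$ analytic, and we truncate $\Phi$ too. All four quantities are then bounded limits of exponential polynomials with exponents in $S=\frac12S_0$. Lemma \ref{closure} applies.
\end{pf}

After rescaling $[1,T-1]$ to a fixed interval, the same contraction shows that the neck itself depends analytically on real $T$.

\begin{lem}\label{apriori}
In Lemma \ref{tree}, take $r_0$ small and $R_0$ large. Then, for almost all $\beta$, the part of $\partial\beta$ between the scales $R_0\rho$ and $r_0$ is a neck (\ref{chart}) satisfying the neutral condition, with $\|W\|$ as small as we wish.
\end{lem}

\begin{pf}
Take $\eta\ll\eta_1\ll1$, and suppose first that $T<\infty$. Rotations generate $\ker J$. So the implicit function theorem provides $R$ such that $W=O(\eta)$ near $T/2$ and the neutral component vanishes at $T/2$.

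Consider the largest interval centered at $T/2$ on which $\partial\beta$ is a graph with $|W|_{E^{s+1/2}}\le\eta_1$. At each end, $\partial\beta$ is $\eta$-close to a cone rotated by $O(\eta_1)$. So the non-neutral components there are $O(\eta+\eta_1^2)$. On this interval, (\ref{nonlin}) and (\ref{lin}) give
$$\|W\|\lesssim\eta+\eta_1^2+r_0+(\eta_1+r_0)\|W\|.$$
The norm is finite, so the last term can be absorbed. The resulting bound is much smaller than $\eta_1$. Hence the interval is all of $[0,T]$.

For an infinite neck, apply this on $[0,T]$, let $T\to\infty$, and extract a limit of the rotations.
\end{pf}

\subsection{Pseudo-bubbles}

Fix $r_0,R_0$ for each neck, going down the tree. Let $T_1,\dots,T_N$ be the lengths of the finite necks; they tend to $\infty$. For a vertex other than the root, use the chart
$$X\mapsto\xi+re^{-T}g(\xi)^{-1/2}RX$$
given by the neck above it. Its scale is a constant times a product of factors $e^{-T_i}$. The rescaled metric is analytic in this scale and in $\xi,R$.

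From each limit boundary, remove the parts $t>1$ of the necks below it and the part $t<T-1$ of the neck above it. There remains a smooth compact piece $Y$. It overlaps each adjacent neck in a collar of length $1$.

Choose a tubular neighborhood map of $Y$ which, on the collars, consists in varying $u$ in (\ref{chart}). By using a partition of unity on $Y$, we make it smooth along $Y$ and analytic in the fiber variable and in the parameters. Almost every $\partial\beta$ is the union of its necks and of the graphs of functions $f_Y$, which tend smoothly to $0$.

Let $U$ denote the following data: the $f_Y\in H^{s+2}(Y)$, the number $h$, the rotations, and the position of each center in the chart of the vertex above it. These data converge to some $U_\infty$.

Given $T$ and $U$ near $U_\infty$, read $b^+$ and $b^-$ off the Cauchy data of the graphs at $t=0$ and $t=T$. Solve the necks by Lemma \ref{neck}. Let $\F(T,U)$ consist of
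\begin{itemize}
\item for each $Y$, the mean curvature of the graph minus $h$, both rescaled, in $H^s(Y)$;
\item at each $t=1$ and $t=T-1$, the Cauchy data of the graph minus those of the neck, in $E^{s+1/2}$.
\end{itemize}
Almost every $\beta$ gives a zero of $\F$. Conversely, consider a real zero with $T$ large and $U$ near $U_\infty$. It gives an embedded hypersurface with mean curvature $h$, which is $C^1$ and hence smooth across the seams. This hypersurface bounds a region near $B$.

\begin{lem}\label{family}
There are Dulac functions $Q,V,P$ of $(T,x)$, with $x$ finite dimensional, and a set $X=\{Q=0\}\subset X_0$ as in Theorem \ref{param}, with the following properties. Each point of $X$ defines a region with volume $V$, boundary volume $P$ and constant mean curvature $h$. Almost all $\beta$ occur. Along analytic maps into $X$, we have $dP=h\,dV$.
\end{lem}

\begin{pf}
By Lemmas \ref{closure} and \ref{neck}, $\F$ is Dulac. After increasing $C$, it is therefore as close as we wish, on a fixed complex ball, to its limit $\F_\infty(U)$ as all $T_i\to\infty$. Also $\F_\infty(U_\infty)=0$.

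Let $\mathcal L=d\F_\infty(U_\infty)$. The slices $t=0$ and $t=T$ are interior to the pieces. So interior elliptic estimates bound the variation of $b^\pm$ by $|\mathcal L\dot U|$, the $L^2$ norms of the $\dot f_Y$, and the finite dimensional part of $\dot U$. The same quantities then bound the variation of the necks, hence the Dirichlet data of $\dot f_Y$ on $\partial Y$, hence $\dot f_Y$ in $H^{s+2}$. So $\mathcal L$ has finite dimensional kernel and closed range.

Let $\Pi$ be the orthogonal projection on the range. For small $x\in\ker\mathcal L$, the map
$$y\mapsto y-\mathcal L^{-1}\Pi\,\F(T,U_\infty+x+y)$$
is a contraction of a small ball of $(\ker\mathcal L)^\perp$. Its iterates are Dulac, by Lemma \ref{closure}, and so is its fixed point. We call the resulting data $U(T,x)$ \emph{pseudo-bubbles}. Put $Q=\langle\F,\F\rangle$ at $U(T,x)$, using the complex bilinear extension of the scalar product. The real zeros of $Q$ are the zeros of $\F$ near $U_\infty$.

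Remove from $M$ a point outside $\overline B$. There the volume form has an analytic primitive, obtained from a Green function. So both $V$ and $P$ are sums of integrals over the pieces and necks, and they are Dulac. Finally, $dP=h\,dV$ is the first variation formula. The variation field is bounded near the singular points, so they contribute nothing.
\end{pf}

This holds for every ultrafilter along which the volume tends to $v_0$. Hence finitely many such sets contain all bubbles with volume close to $v_0$. Let $X$ now be their disjoint union.

\subsection{End of the proof}

Let $\varphi:D\to X$ be analytic, with $D$ connected and $V\circ\varphi$ without critical points. Since $dP=h\,dV$, locally $P=f(V)$ for an analytic germ $f$. These germs form a connected subset of the sheaf of analytic functions on $\R$. That sheaf is Hausdorff and locally homeomorphic to $\R$ by its projection, so the projection is injective on this subset. Thus $P=f(V)$ on all of $D$, for a single analytic function $f$ on an interval.

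Let $\mathcal P(v)$ be the set of values of $P$ on $\{V=v\}\subset X$. For $v$ near $v_0$, we have $I_M(v)=\min\mathcal P(v)$. By Theorem \ref{param} and the previous paragraph, the cardinality of $\mathcal P(v)$ is bounded, except possibly for finitely many $v$. Let $k\ge1$ be its upper limit as $v\downarrow v_0$. Apply Theorem \ref{param} to
$$\{(x_1,\dots,x_k)\in X^k\,:\,V(x_1)=\dots=V(x_k)>v_0,\ \ P(x_1)<\dots<P(x_k)\}.$$
On one of the resulting sets, $V$ takes values arbitrarily close to $v_0$. We obtain analytic functions $f_1<\dots<f_k$ on an interval $(v_0,v_0+\epsilon)$, with $f_j(v)\in\mathcal P(v)$. By the choice of $k$, they exhaust $\mathcal P(v)$ if $\epsilon$ is small. So $I_M=f_1$ is analytic there.

Next apply Theorem \ref{param} to $\{v_0<V<v_0+\epsilon\}\subset X$. On each of the resulting connected sets, $P=f_j(V)$ for a single $j$. Those with $j=1$ are analytic families of bubbles, and they contain all bubbles with these volumes. Volumes below $v_0$ are treated in the same way. For $v_0$ itself, use the set $\{V=v_0,\ P=I_M(v_0)\}$. Theorem \ref{local} follows.

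For Theorem \ref{eight}, we now have the conclusion near each $v_0\in(0,\vol(M))$. By Theorem 1 of \cite{GNP} and its proof, $I_M$ is analytic on some $(0,\epsilon)$, and small bubbles form a subanalytic subset of a compact analytic family. Such a set is a finite union of analytic cells. Volumes near $\vol(M)$ are handled by taking complements. Compactness of $[0,\vol(M)]$ concludes.

\section{Proof of Theorem \ref{param}}

Given an ultrafilter on $X$, we construct a parametrization in which each $F_j$ is zero or a monomial times a unit. The variables of the monomials represent the successive orders of magnitude along the ultrafilter. All functions and maps below are real at real points.

\subsection{Towers}

A \emph{tower} $\bT$ of height $L$ has base variables $u=(u_1,\dots,u_r)$ and levels $\ell_1,\dots,\ell_L$. Put $\ell_0=1$ and $y_j=e^{-\ell_j}$. A \emph{monomial} is a product $y_1^{a_1}\cdots y_L^{a_L}$ with real exponents. Its \emph{rank} is the last $j$ with $a_j\neq0$, and it is \emph{small} if this $a_j$ is positive.

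For large $K$, we define domains $D^j_K$ and algebras $\A^j_K$ by induction. Write $\A^j=\bigcup_K\A^j_K$, and omit $j$ when $j=L$. First, $D^0_K=\{|u_i|<1/K\}$, and $\A^0_K$ consists of the bounded holomorphic functions on it. The level $\ell_j$ is of one of two kinds:
\begin{itemize}
\item \emph{free}: it is a new complex coordinate;
\item \emph{tied}: $\ell_j=U_j/m_j$, where $U_j\in\A^{j-1}$ is a positive unit (see below) and $m_j$ is a small monomial of rank $<j$. If $i<j$ are both tied, we require $m_j/m_i$ to be small.
\end{itemize}
So $\ell_1$ is free. The \emph{coordinates} are $u$ and the free levels.

Put $z_j=y_j/y_{j-1}^K$. Let $D^j_K$ be the set of points over $D^{j-1}_K$ at which $|z_j|<1$, omitting components without real points. Let $\A^j_K$ consist of the bounded holomorphic functions $H$ on $D^j_K$ such that, for all $\Lambda$, uniformly,
\begin{equation}\label{exp}
H=\sum_{0\le\lambda<\Lambda}h_\lambda z_j^\lambda+O(|z_j|^\Lambda),\qquad h_\lambda\in\A^{j-1}_K.
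\end{equation}
Here $\lambda$ runs over a locally finite set. It is important that $K$ is the same for all $h_\lambda$. Write $y_j^+\A=\bigcup_{a>0}y_j^a\A$. The following facts are immediate by induction.
\begin{itemize}
\item Since $y_j=z_jy_{j-1}^K$, we have $\A_K\subset\A_{K'}$ for $K'\ge K$. A small monomial of rank $j$ belongs to $y_j^+\A$.
\item Taking the terms $\lambda=0$ repeatedly gives \emph{truncations} $H^{(j)}\in\A^j$, with $H^{(j)}-H^{(j-1)}\in y_j^+\A^j$. As $K\to\infty$, $H$ tends uniformly on $D_K$ to $H(0):=H^{(0)}(0)$. We call $H$ a \emph{unit} if $H(0)\ne0$.
\item Let $\Phi$ be holomorphic near a closed disc containing the values on $D_K$ of $H\in\A_K$ and of its truncations. Then $\Phi(H)\in\A_K$, by Taylor's formula at $H^{(L-1)}$. In particular units are invertible.
\end{itemize}

\begin{lem}\label{cauchy}
Given $K$, there are $c$ and $K_1$ with the following properties. Put $\varrho=y_{L-1}^c$, with the convention $y_{-1}=y_0$. The coordinate polydisc of radius $|\varrho|$ about a point of $D_{K_1}$ lies in $D_K$, and the levels vary by at most $1$ on it. Moreover $\varrho^{|\alpha|}\partial^\alpha H\in\A_{K_1}$ for all $\alpha\ne0$, if $H\in\A_K$ or if $H$ is a level.
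\end{lem}

\begin{pf}
Use induction on $L$. A tied level $\ell_L$ is a fixed negative power of $y_{L-1}$ times an element of $\A^{L-1}$. The radius obtained at height $L-1$ exceeds $|y_{L-1}|$ if $K_1$ is large. This gives the assertions on levels for large $c$, and hence the inclusion. Then differentiate (\ref{exp}) term by term, and use Cauchy's inequalities for the remainder.
\end{pf}

In particular, derivatives preserve $y_j^+\A^j$. Hence they preserve $\A$, and they commute with truncation.

\subsection{Quasianalyticity}

\begin{lem}\label{qa}
\begin{enumerate}
\item For large $K$, the real part of $D_K$ is nonempty and connected.
\item A unit times a monomial $\ne1$ has no critical point on $D_K$ for large $K$.
\item Every nonzero $H\in\A$ can be written $mH_1$, with $m$ a monomial, $H_1\in\A$ and $H_1^{(0)}\not\equiv0$. Truncations are uniquely determined.
\end{enumerate}
\end{lem}

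\begin{pf}
Consider the curves, parametrized by $\ell_1$, on which $u$ is constant, as well as $\ell_j-K\ell_{j-1}$ for each free $j\ge2$. Primes denote derivatives along them. For large $K$, we claim that on $D_K$
\begin{equation}\label{speed}
K|\ell_{j-1}'|\le|\ell_j'|\le K^j|y_{j-1}|^{-c},\qquad
\Big(\log\frac Um\Big)'=a\,\ell_k'\,(1+O(1/K)).
\end{equation}
Here $U$ is a unit, $m$ is a small monomial of rank $k$ with last exponent $a$, and the constants do not depend on $K$.

Argue by induction on the height. The inequalities and Lemma \ref{cauchy} bound the derivative of $U^{(j)}-U^{(j-1)}$ by $K^j|y_j|^b|y_{j-1}|^{-c'}$, with $b>0$. This is $O(1/K)$, and the formula follows.

For a tied level $j$, the formula gives $\ell_j'=a_j\ell_j\ell_{k(j)}'(1+O(1/K))$, where $k(j)$ is the rank of $m_j$. Let $j^-$ be the previous tied level, or $1$ if there is none. Then $\ell_{j-1}'=K^{j-1-j^-}\ell_{j^-}'$. If $j^-$ is tied, then $k(j)\ge k(j^-)$ and $|\ell_j/\ell_{j^-}|\gtrsim e^{bK}$. Otherwise $|\ell_j|\gtrsim e^{bK}$. In both cases the inequalities follow for $j$. This proves (\ref{speed}), and with it 2.

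By (\ref{speed}), a real curve which enters $D_K$ stays there as $\ell_1$ increases. Take any real $u\in D^0_K$ and any positive values of the constants $\ell_j-K\ell_{j-1}$. Along the corresponding curve, $\ell_j/\ell_{j-1}\to\infty$ for tied $j$. So the curve enters $D_K$, locally uniformly in these constants. This proves 1, and shows that $D_K$ is connected.

The main point of 3 is the following: \emph{if all $h_\lambda$ vanish in (\ref{exp}) for $j=L$, then $H=0$.} If $\ell_L$ is free, the maximum principle in a half-plane gives $|H|\le|z_L|^\Lambda\sup|H|$ for all $\Lambda$, and we are done.

Suppose $\ell_L$ is tied, and put $k=k(L)$. Fix a real curve and parametrize it by $\zeta=\ell_k$. Starting from a large real $\zeta_0$, continue it along $\zeta=\zeta_0+i\theta$, $0\le\theta\le4/a_L$, as long as it stays in $D_K$. We show that it leaves $D_K$ through $|z_L|=1$.

For $j\le k$, we have $|d\ell_j/d\zeta|\le1$, so $\ell_j$ has bounded imaginary part. Hence $\ell_j$, and then $\ell_j'$, have argument $O(1/K)$. The constraints of $D_K$ at free levels remain satisfied. The constraint at a tied level $j$ reads $\re\omega_j>c_j$, where $c_j$ is a constant and
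$$\omega_j=\ell_j-K^{j-j^-}\ell_{j^-}.$$
By (\ref{speed}), $\omega_j/\ell_j-1$ and its derivative are $O(1/K)$. So the second formula of (\ref{speed}) also applies to $\omega_j$ and to $\omega_L/\omega_j$. It yields the following facts.
\begin{itemize}
\item $d\arg\omega_L/d\theta=a_L(1+O(1/K))$. So the constraint at level $L$ fails before $\theta=4/a_L$.
\item If $k(j)<k$, then $\arg\omega_j=O(1/K)$.
\item If $k(j)=k$ and $j<L$, then $\arg\omega_j$ increases, and $\arg\omega_L-\arg\omega_j$ increases at a rate $\gtrsim1/|\ell_k'|\gtrsim K^{-L}e^{-c\zeta_0/K}$. Meanwhile $|\omega_j|\gtrsim e^{b\zeta_0}$.
\end{itemize}
As long as $\arg\omega_L<\pi/2$, it follows in both cases that $\re\omega_j\to\infty$ uniformly as $\zeta_0\to\infty$, for tied $j<L$. So only the last constraint fails. It does so transversally, since $\arg\omega_L$ is then close to $\pi/2$.

The same holds for $\theta\le0$. We obtain a domain in a half-strip $\re\zeta>\zeta_1$, on which $Hz_L^{-\Lambda}$ is holomorphic and bounded. On its upper and lower sides $|z_L|=1$, and on its left side $|z_L|\ge\kappa$, with $0<\kappa<1$. The maximum principle gives $|H|\le(|z_L|/\kappa)^\Lambda\sup|H|$ for all $\Lambda$. So $H$ vanishes far out on the real curve, hence on all of it. The curve was arbitrary, so $H=0$.

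If $H\neq0$, factor out the first nonzero term of (\ref{exp}) and use induction. This gives $H=mH_1$. Finally, a nonzero element of $\A^{L-1}$ cannot lie in $y_L^+\A$: write it in this form and follow a curve with $H_1^{(0)}(u)\ne0$. So truncations are unique.
\end{pf}

\subsection{Maps between towers}

A holomorphic map $\varphi:\bT'\to\bT$ is \emph{admissible} if
\begin{itemize}
\item for each $K$ there is $K'$ with $\varphi(D'_{K'})\subset D_K$ and $\varphi^*\A_K\subset\A'_{K'}$;
\item each $y_j\circ\varphi$ is a positive unit times a small monomial, and the ranks of these monomials increase strictly with $j$.
\end{itemize}
Such maps pull small monomials back to small monomials times units. An admissible map stays so when base variables, or levels on top, are added to $\bT'$.

\begin{lem}\label{maps}
Let $\varphi:\bT'\to\bT$ be admissible, and let $k$ be the height of $\bT'$.
\begin{enumerate}
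\item Let $\delta$ be a coordinate displacement with components in $y_k'^{\,+}\A'$. Then $\varphi+\delta$ is admissible. If $H\in\A$ or $H$ is a level, then $H\circ(\varphi+\delta)-H\circ\varphi\in y_k'^{\,+}\A'$.
\item Add a level to $\bT$. Lift $\varphi$ so that $y_{L+1}\circ\varphi$ is a positive unit times a small monomial of rank $k$, where $k$ exceeds the rank of $y_L\circ\varphi$. Then the lift is admissible.
\end{enumerate}
\end{lem}

\begin{pf}
1. With $\varrho$ as in Lemma \ref{cauchy}, $\varrho\circ\varphi$ is a unit times a monomial of rank $<k$. So $\delta/(\varrho\circ\varphi)$ has components in $z_k'^{\,b}\A'_{K'}$, for some $b>0$ and $K'$. Taylor's formula
$$H\circ(\varphi+\delta)=\sum_{|\alpha|<d}\frac{(\varrho^{|\alpha|}\partial^\alpha H)\circ\varphi}{\alpha!}\Big(\frac\delta{\varrho\circ\varphi}\Big)^\alpha+O(|z_k'|^{bd})$$
gives the expansion, with $K'$ independent of $\alpha$ and $H$.

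2. For suitable $b>0$ and $K'$, we have $z_{L+1}^\lambda\circ\varphi\in z_k'^{\,b\lambda}\A'_{K'}$ for all $\lambda\ge0$. Substitute in (\ref{exp}).
\end{pf}

In particular, a further level of the target can always be \emph{copied}. This means adding to $\bT'$ the same free coordinate, or the tied level $\ell_{L+1}\circ\varphi$. By copying the higher levels, one also sees that a free level can be inserted anywhere in a tower.

\begin{lem}\label{root}
Let $G\in\A$ satisfy $G(0)=0$ and $\partial_{u_r}G(0)\ne0$. There are a tower $\bT_0$, with base $(u_1,\dots,u_{r-1})$ and the same free levels, and functions $g_j\in\A_0^j$, with the following properties. The substitution $u_r=g_j$ is an admissible map $\varphi_j$ between the towers truncated at height $j$. Moreover $G^{(j)}\circ\varphi_j=0$ and $g_j-g_{j-1}\in y_j^+\A_0^j$. The tied levels of $\bT_0$ are the $\ell_j\circ\varphi_{j-1}$.
\end{lem}

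\begin{pf}
The implicit function theorem gives $g_0$. Given $\varphi_{j-1}$, copy level $j$. By Lemma \ref{cauchy}, substituting $u_r=g_{j-1}+\varrho w$ in $G^{(j)}$ gives a series $\sum c_iw^i$, with $c_i$ uniformly bounded in one algebra $(\A^j_0)_{K'}$. Here $c_0\in y_j^a\A_0^j$ for some $a>0$, and $c_1/\varrho$ is a unit. Put $w=y_j^{a/2}\tilde w$. After increasing $K'$, the equation becomes
$$\tilde w=\epsilon_0+\sum_{i\ge2}\epsilon_i\tilde w^i,$$
with $\epsilon_0\in z_j^b(\A^j_0)_{K'}$ and $\epsilon_i\in z_j^{b(i-1)}(\A^j_0)_{K'}$ geometrically small. This is a contraction with ratio $O(|z_j|^b)$. Modulo any power of $z_j$, its solution is a polynomial in the $\epsilon_i$. So it belongs to $\A_0^j$. Apply Lemma \ref{maps}.
\end{pf}

\subsection{Monomialization}

Fix an ultrafilter $\U$ on $X$. A \emph{number} is a real function on $X$, up to equality almost everywhere. Two numbers are \emph{comparable} if their ratio has a finite nonzero limit. A \emph{point} $p$ of a tower is a tuple of numbers, one for each coordinate, which lies almost everywhere in $D_K$ for every $K$. Thus $u(p)\to0$ and $\ell_j(p)/\ell_{j-1}(p)\to\infty$. Subtracting multiples of levels from the top down, we can write any number as
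\begin{equation}\label{greedy}
\sum a_j\ell_j(p)+\sigma,
\end{equation}
where $\sigma$ is either bounded, or infinite and comparable to no level.

A \emph{modification} of $(\bT,p)$ is an admissible map from some $(\bT',p')$ sending $p'$ to $p$, under which each tied level becomes a tied level plus an element of $\A'$. Linear changes of $u$ are modifications. Here is the main example.

Let $G$ be as in Lemma \ref{root}. Let $p_0$ be $p$ without its coordinate $u_r$, and put $e_j=u_r(p)-g_j(p_0)$. Let $k\le L$ be maximal such that, for all $1\le j\le k$, $e_{j-1}=O(y_j(p)^a)$ for some $a>0$. By Lemma \ref{cauchy} and induction on $j$, the levels $j\le k$ at $p$ and at $p_0$ differ by numbers tending to $0$. So $p_0$ is a point of $\bT_0$ truncated at height $k$, and these $e_j$ make sense.

The number $e_k$ tends to $0$, and it is $O(y_k^a)$ if $k\geq1$. If $k<L$, then $\log|e_k|=o(\ell_{k+1})$. When $e_k\ne0$, apply (\ref{greedy}) to $-\log|e_k|$ at $p_0$. There are three cases, in which $m$ denotes a monomial:
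\begin{enumerate}
\item $e_k=0$ and $k=L$;
\item $e_k=\pm m\,e^{\pm\ell}$, where $\ell=|\sigma|$ can be inserted as a new free level;
\item $e_k=m(c+w)$, where $m$ is small of rank $k\geq1$, $c\ne0$ is real, and $w\to0$ can be taken as a new base variable.
\end{enumerate}
In each case, substitute $u_r=g_k+e_k$, using this expression for $e_k$, and copy the levels above $k$. By Lemma \ref{maps}, this is a modification. We call it the \emph{zoom} along $G$. The number $r$ drops in cases 1 and 2.

\begin{lem}\label{mono}
After finitely many zooms and linear changes, any $H\in\A$ becomes zero or a monomial times a unit.
\end{lem}

\begin{pf}
By induction on $r$, we may assume that all zooms encountered are of type 3. Then the height never changes. We prove the following statement, by induction on $|I|$.

\emph{Suppose that $H\in\A^j$, and that $H$ and the tied levels of index at most $j$ involve only the base variables $u_I$. Then, by operations on the variables $u_I$, the truncation $H^{(j)}$ can be made zero or a monomial times a unit.}

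The operations used are linear changes of $u_I$, and zooms of a variable of $u_I$ along functions of $\A^j$ involving only $u_I$. They preserve the hypothesis, provided we truncate again at height $j$. Indeed, a zoom with $k>j$ contributes only $g_j$ to the truncation.

By Lemma \ref{qa}, we may divide by a monomial and assume $H^{(0)}\not\equiv0$. If $I$ is empty, $H$ is a unit. Otherwise, after a linear change, $H^{(0)}$ has finite order $d$ on the $u_r$-axis, with $r\in I$. We use a second induction, on $d$. If $d=0$, then $H$ is a unit. Otherwise zoom along $G=\partial_{u_r}^{d-1}H$.

If $k>j$, the new truncation at height $j$ does not involve $w$, and the first induction applies.

If $k\le j$, put $\delta=m(c+w)$. Taylor's formula at $\varphi_k$ shows that the new $H^{(k)}$ is
$$\sum_{i\le d-2}c_i\delta^i+\delta^d(c_d+\epsilon),\qquad\epsilon\in y_k^+\A.$$
Here $c_d$ is a unit, and the term of degree $d-1$ is absent because $G^{(k)}\circ\varphi_k=0$. The $c_i\in\A^k$ and the levels up to $k$ involve only $u_{I\setminus\{r\}}$. Apply the first induction, at height $k$, to $c_0,\dots,c_{d-2}$ in turn.

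Modulo $y_{k+1}^+\A$ (which is zero if $k=L$), $H$ is now a sum of terms $n_iU_i(c+w)^i$. The exponents $i$ are distinct, at most $d$, and different from $d-1$. The exponent $d$ occurs. The $n_i$ are monomials of rank at most $k$, and the $U_i$ are units with $U_i^{(0)}$ independent of $w$.

Divide by the dominant $n_i$. On the $w$-axis, the truncation at height $0$ of the quotient is a nonzero polynomial in $c+w$, of degree at most $d$, with no term of degree $d-1$. Since $c\ne0$, it is not a multiple of $w^d$. So its order at $w=0$ is less than $d$, and the second induction applies.

The lemma is the case $j=L$, $I=\{1,\dots,r\}$.
\end{pf}

\subsection{Exponentials}

Call a function \emph{prepared} if it is a real linear combination of tied levels plus an element of $\A$. Modifications preserve this property. The exponential of a prepared function is a monomial times a unit.

\begin{lem}\label{prep}
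A monomial times an element of $\A$ becomes prepared after a modification.
\end{lem}

\begin{pf}
Call the function $T$. By Lemma \ref{mono}, we may assume that $T=0$ or $T=U/m$, with $U$ a unit. If $T(p)$ is bounded, then $T\in\A$. If $T(p)$ is comparable to a tied level, subtract the appropriate multiple of that level and start again. Lemma \ref{mono} creates no tied level, and each one is used at most once. So this process stops.

We are left with the case where $T(p)$ is infinite, say positive, and comparable to no tied level. Let $k$ be the last index with $\ell_k(p)=o(T(p))$. The rank of $m$ is at most $k$. Put $\ell=U^{(k)}/m$, so that $T-\ell\in\A$. Place $\ell$ above level $k$ as a new tied level.

If $T(p)$ is not comparable to $\ell_{k+1}(p)$, or if $k=L$, copy the remaining levels. Otherwise $\ell_{k+1}$ is free. Use (\ref{greedy}) to write, at $p$,
$$\ell_{k+1}=a\ell+\sum_{j\le k}a_j\ell_j+\sigma,\qquad a>0.$$
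Take $|\sigma|$ as a new free level if $\sigma$ is infinite, and $\sigma-\lim\sigma$ as a new base variable if it is bounded. Substitute this formula for the coordinate $\ell_{k+1}$, and copy the higher levels.

The ordering condition on tied levels holds, since it can be read at the point. By Lemma \ref{maps}, we have a modification, and $T$ is prepared.
\end{pf}

\begin{lem}\label{compose}
Let $F$ be Dulac. Let the $T_i$ be prepared, with $T_i(p)\to+\infty$. Let $x$ have components in $\A$, with $x(0)\in\Delta$. Then $F(T,x)\in\A_K$, where $K$ depends only on $T$, $x$ and the domain of $F$.
\end{lem}

\begin{pf}
Use induction on $L$. If $L=0$, there is no $T_i$, and the claim is clear.

Suppose $T_i$ involves $\ell_L$. Its coefficient is positive, so $e^{-T_i}$ is a unit times a small monomial of rank $L$. Also $T_i\in y_{L-1}^{-c}\A$. Hence, for suitable $K$ and $b>0$, we have $T_i\in\Omega_{C_i}$ and $Z_{C_i}(T_i)=O(|z_L|^b)$ on $D_K$. Moreover $T_i^ke^{-\lambda T_i}\in z_L^{b\lambda}\A_K$ for all $k\le C_i\lambda$. Expand $F$ by (\ref{dulac}) in all such $T_i$.

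The coefficients are Dulac functions of $x$ and of the other $T_j$. These arguments differ from functions of the same kind on the tower of height $L-1$ by elements of $y_L^+\A$. Apply Taylor's formula. By Lemma \ref{closure}, all the derivatives which occur are Dulac on one domain. By induction, they give elements of one algebra $\A^{L-1}_K$. This is an expansion (\ref{exp}).
\end{pf}

We can now prove Theorem \ref{param}. Add to the $F_j$ the functions $x_i-\mathrm{const}$ and $e^{-T_i}-\mathrm{const}$ which define $X_0$. Regard those $T_i$ which are bounded along $\U$ as components of $x$. Start with the tower of height $0$ whose base variables are $x-\lim x$ and the remaining $1/T_i$. The identity of $X$ defines a point of it.

By Lemma \ref{mono}, make each $1/T_i$ a monomial times a unit. By Lemma \ref{prep}, make each $T_i$ prepared. By Lemma \ref{compose}, all the $F_j$ now belong to $\A$. By Lemma \ref{mono} again, make each $F_j$ and each $F_j-F_j(0)$ zero or a monomial times a unit. For $F_j-F_j(0)$, the monomial cannot be $1$.

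Let $D$ be the real part of $D_K$, for large $K$, and let $\varphi=(T,x)$. By Lemma \ref{qa}, $D$ is connected, and each $F_j\circ\varphi$ is constant or has no critical point. Each $F_j\circ\varphi$ has constant sign, equal to the sign of $F_j$ along $\U$. So $\varphi(D)\subset X$. Finally $\varphi(D)\in\U$, because the point of the tower lies almost everywhere in $D$ and is mapped to the identity of $X$. Since $\U$ was arbitrary, finitely many such sets cover $X$.

\noindent
Keywords: isoperimetric profile, minimizing cone, Dulac series, quasianalyticity.

\noindent
Mathematics Subject Classification: 49Q20, 53A10, 32B20, 30D60.

\end{document}
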